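\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for $U_n-b^m=c$]
{A short proof of the two-solution theorem for $U_n-b^m=c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(U_n)_{n\in\NN}$ be a simple linear recurrence sequence of integers with an
irrational dominant root. Under two multiplicative conditions, Heintze, Tichy,
Vukusic and Ziegler showed that $U_n-b^m=c$ has at most two solutions with
$n\geq N_0$ and $m\geq1$ once $b>B$, where $B$ and $N_0$ are effective and depend
only on the sequence. Their argument estimates six linear forms in logarithms.
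We give a short proof of the same statement which needs only one. The new step is
an elementary gap principle for three solutions, which leads to a bound for $m$
that is independent of $b$. We also observe that the number two cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

How often can an integer be written as a difference of terms of two exponentially
growing sequences? For the equation $a^n-b^m=c$ this question goes back to Pillai
\cite{Pillai}, and Bennett \cite{Bennett} showed that two solutions in positive
integers are the most that can occur when $a,b\geq2$ and $c\geq1$. The version for
recurrence sequences was taken up by Ddamulira, Luca and Rakotomalala \cite{DLR}
for Fibonacci numbers and powers of $2$, and by Chim, Pink and Ziegler \cite{CPZ}
for a general pair of fixed sequences with dominant roots.

More recent results allow one of the two sequences to vary. Batte, Ddamulira,
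Kasozi and Luca \cite{BDKL} found that $F_n-p^m=c$ has at most four solutions with
$n\geq2$ and $m\geq0$, whatever the prime $p$. Heintze, Tichy, Vukusic and Ziegler
\cite{HTVZ} treated
\begin{equation}\label{eq:main}
	U_n-b^m=c
\end{equation}
for a general fixed recurrence and obtained the bound two for all large $b$. The
opposite situation, with $b$ fixed and a varying Lucas sequence, is studied by
Heintze and Ziegler \cite{HZ}.

The proof in \cite{HTVZ}, which is the only one we know of, applies Matveev's
theorem to six linear forms in five successive rounds, with several case
distinctions. The variant given there for the Tribonacci numbers uses four linear
forms. In this paper we prove the general theorem with a single linear form.
We show by taking a norm that three solutions force the two largest exponents $m$
to be far apart, whereas the linear form shows that they are close together. This
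bounds the exponents, and the theorem then reduces to the fact that finitely many
points outside a closed set have positive distance from it.

Several ingredients come from earlier work. The preliminary estimates, the linear
form we use, and the idea of proving non-vanishing by conjugation are in
\cite{HTVZ}. So is the elimination of $b$ in our last step, a version of which
also occurs in \cite{BDKL}. Bounding an exponent independently of the base by a
linear form in logarithms is the method of Shorey and Stewart \cite{SS}, and
playing such an estimate against a gap principle is a familiar strategy, used for
example in \cite{Bennett}. The choice of an empty interval among geometrically
growing scales is in the spirit of Stewart \cite{Stewart}. The contribution of
this paper is the gap principle, Lemma~\ref{lem:gap}, and the shorter route that
it opens.

The theorem is stated in Section~\ref{sec:results} and the one result we quote in
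Section~\ref{sec:tools}. After a sketch in Section~\ref{sec:overview}, the
complete proof is given in Section~\ref{sec:proof}.

\section{Notation and results}\label{sec:results}

We call a linear recurrence sequence \emph{defined over the integers} if it has
integer initial values and satisfies a recurrence whose characteristic polynomial
is monic with integer coefficients. It is \emph{simple} if it has a Binet
representation
\begin{equation}\label{eq:binet}
	U_n=a\alpha^n+a_2\alpha_2^n+\dots+a_k\alpha_k^n
\end{equation}
with constant algebraic coefficients and distinct characteristic roots
$\alpha,\alpha_2,\dots,\alpha_k$. These roots are algebraic integers, and $\alpha$
is \emph{dominant} if $|\alpha_j|<|\alpha|$ for all $j\geq2$. Rational powers of
positive numbers are always taken to be positive. We prove the following result,
which is \cite[Theorem~1]{HTVZ}.

\begin{theorem}\label{thm:main}
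Suppose that the sequence \eqref{eq:binet} is defined over the integers, that its
root $\alpha>1$ is dominant and irrational, and that $a>0$. Suppose also that
\begin{enumerate}
\item[(H1)] $a$ and $\alpha$ are multiplicatively independent;
\item[(H2)] $\alpha^z-1\neq a^x\alpha^y$ for all $z\in\NN$ and $x,y\in\QQ$ with
$-1<x<0$.
\end{enumerate}
Then one can effectively compute $B\geq2$ and $N_0\geq2$ with the following
property. For all integers $b>B$ and $c$, at most two pairs of integers $(n,m)$
with $n\geq N_0$ and $m\geq1$ satisfy \eqref{eq:main}.
\end{theorem}

\begin{remark}
Conditions (H1) and (H2) enter only in the last step of the proof. Without them it
still shows that, if $b$ is large and there are three solutions, their exponents
$m$ are bounded by an effective constant depending only on the sequence. We do not
compute constants, and make no claim about the numerical bounds of \cite{HTVZ} for
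the Tribonacci numbers.
\end{remark}

\begin{remark}
The introduction of the arXiv version of \cite{HTVZ} suggests that the theorem
might hold with one solution in place of two. It does not. Let $L_n$ be the Lucas
numbers and put $U_n=4L_nL_{n+1}-2L_{n+2}$. Then $U_n-U_{n-1}=4L_n^2-2L_n$, so
\[
	U_n-b^2=U_{n-1}-b\qquad\text{for } b=2L_n .
\]
With $\varphi=(1+\sqrt5)/2$, the sequence is simple with roots $\varphi^2$,
$\varphi$, $-1$, $-\varphi^{-1}$, $\varphi^{-2}$, and we have $\alpha=\varphi^2$
and $a=4\varphi$. Since $\alpha$ has norm $1$ and $a$ has norm $-16$, condition
(H1) holds. A violation of (H2) would give a nonzero algebraic integer
$\alpha^z-1$ whose norm has absolute value $16^x<1$, so (H2) holds too.
\end{remark}

\section{A result from Diophantine approximation}\label{sec:tools}

Let $h$ be the absolute logarithmic Weil height and put
$h^*(\eta)=\max(h(\eta),1)$. In particular $h^*(b)=\log b$ for integers $b\geq3$.
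We need Matveev's estimate \cite[Corollary~2.3]{Matveev}, in the form recorded in
\cite[Theorem~1.1]{Bugeaud}.

\begin{proposition}[Matveev]\label{prop:matveev}
Let $\eta_1,\dots,\eta_t$ be positive real algebraic numbers and $e_1,\dots,e_t$
integers with $e_t\neq0$. If $\Lambda=e_1\log\eta_1+\dots+e_t\log\eta_t$ is not
zero, then
\[
	\log|\Lambda|\geq-C\,h^*(\eta_1)\cdots h^*(\eta_t)\log E,
	\qquad
	E=\max\Bigl(3,\ \max_{1\leq j\leq t}\frac{|e_j|\,h^*(\eta_j)}{h^*(\eta_t)}\Bigr),
\]
where $C>0$ is effectively computable and depends only on $t$ and the degree of
$\QQ(\eta_1,\dots,\eta_t)$.
\end{proposition}

The cruder version with $\max(3,|e_1|,\dots,|e_t|)$ in place of $E$, which is the
one used in \cite{HTVZ}, would also be enough; see Remark~\ref{rem:crude}.

\section{Overview of the proof}\label{sec:overview}

Suppose that there are three solutions, with exponents $m_1>m_2>m_3$. Each
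consecutive pair of solutions gives an approximate equation for the number
$a\alpha^{n_2}/b^{m_2}$. Eliminating this number produces a very small algebraic
number. After negligible terms are discarded, its height is controlled by
$b^{m_1-m_2}$, so $m_1-m_2$ cannot be small. Table~\ref{tab:overview} lists this
step and the two that follow it.

\begin{table}[ht]
\caption{The three steps}\label{tab:overview}
\begin{tabular}{lll}
\hline
Step & Tool & Conclusion\\
\hline
Lemma~\ref{lem:gap} & norm of an algebraic integer & $m_1\ll m_1-m_2$\\
Lemma~\ref{lem:exponent} & Proposition~\ref{prop:matveev}
	& $m_1-m_2\ll\log m_1$, so $m_1\ll1$\\
End & (H1) and (H2) & $b\ll1$\\
\hline
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are effectively computable
and depend only on the sequence. ``Large'' means larger than a suitable constant
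of the same kind.

Fix a rational $\delta\in(0,1)$ with $|\alpha_j|\leq\alpha^{1-\delta}$ for all
$j\geq2$, and let $D\geq2$ be the degree of $\alpha$. The representation
\eqref{eq:binet} is unique and the $U_n$ are rational, so the other conjugates of
$\alpha$ occur among the $\alpha_j$. At least one of them, say $\beta$, has
$|\beta|\neq1$. Indeed, if a conjugate $\gamma$ has $|\gamma|=1$, then
$\gamma^{-1}=\overline\gamma$ is conjugate to $\gamma$, hence $\alpha^{-1}$ is
conjugate to $\alpha$ and we can take $\beta=\alpha^{-1}$. Fix an automorphism
$\sigma$ of $\overline\QQ$ with $\sigma(\alpha)=\beta$.

For $n>n'$ we have
\begin{equation}\label{eq:difference}
	U_n-U_{n'}=a(\alpha^n-\alpha^{n'})+O(\alpha^{(1-\delta)n}),
\end{equation}
and $\alpha^n-\alpha^{n'}\asymp\alpha^n$. We can therefore compute $N_0\geq2$ such
that $U_n-U_{n'}$ is positive and $\asymp\alpha^n$ whenever $n>n'\geq N_0$.

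Assume, for a contradiction, that $b$ is large and that \eqref{eq:main} has three
solutions $(n_i,m_i)$ as in the theorem. As the sequence is strictly increasing
from $N_0$ on, we can number them so that $n_1>n_2>n_3\geq N_0$ and
$m_1>m_2>m_3\geq1$. The equations $U_{n_i}-U_{n_{i+1}}=b^{m_i}-b^{m_{i+1}}$ give
\begin{equation}\label{eq:size}
	\alpha^{n_i}\asymp b^{m_i}\qquad(i=1,2).
\end{equation}
Put
\[
	d=n_1-n_2,\quad z=n_2-n_3,\quad X=b^{m_1-m_2},\quad
	u=b^{m_3-m_2},\quad v=\alpha^{-z},\quad\rho=\frac{a\alpha^{n_2}}{b^{m_2}}.
\]
Then $\rho\asymp1$, $\alpha^d\asymp X\geq b$, $0<u\leq1/b$ and $0<v\leq1/\alpha$.
We insert \eqref{eq:difference} into the same two equations, use \eqref{eq:size}
in the error terms, and divide by $b^{m_2}$. This yields
\begin{align}
	\rho(\alpha^d-1)&=X-1+O(Xb^{-\delta m_1}),\label{eq:upper}\\
	\rho(1-v)&=1-u+O(b^{-\delta m_2}).\label{eq:lower}
\end{align}

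\begin{lemma}\label{lem:gap}
We have $m_1\ll m_1-m_2$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:lower} by $\alpha^d-1$ and \eqref{eq:upper} by $1-v$, and
subtracting, we obtain
\begin{equation}\label{eq:eliminated}
	|(\alpha^d-1)(1-u)-(X-1)(1-v)|\ll Xb^{-\delta m_2}.
\end{equation}
Let $M=3D+1$. The three intervals $[T^{-M},T^{-1})$ with
$T\in\{X,X^M,X^{M^2}\}$ are disjoint, so we can fix $T$ such that the interval
contains neither $u$ nor $v$. Let $u'=u$ if $u\geq T^{-1}$ and $u'=0$ otherwise,
and define $v'$ from $v$ in the same way. Then $|u-u'|$ and $|v-v'|$ are less than
$T^{-M}$. By \eqref{eq:eliminated} and $X\leq T$, the number
\[
	\xi=(\alpha^d-1)(1-u')-(X-1)(1-v')
\]
satisfies
\begin{equation}\label{eq:xi}
	|\xi|\ll T\,(T^{-M}+b^{-\delta m_2}).
\end{equation}

To see that $\xi\neq0$, consider
$\sigma(\xi)=(\beta^d-1)(1-u')-(X-1)(1-\sigma(v'))$. The first product is
$O(X^{1-\delta})$. Since $\sigma(v')$ is $0$ or $\beta^{-z}$ and $|\beta|\neq1$,
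we have $|1-\sigma(v')|\gg1$, so the second product has absolute value $\gg X$.
As $X\geq b$ is large, they cannot cancel.

Let $\lambda$ be the product of the reciprocals of those of $u',v'$ that are not
zero, an empty product being $1$. Each such reciprocal is a power of $b$ or of
$\alpha$ and is at most $T$. Hence $\lambda$, $\lambda u'$ and $\lambda v'$ are
algebraic integers of $\QQ(\alpha)$ whose conjugates all have absolute value at
most $T^2$. It follows that
\[
	\lambda\xi=(\alpha^d-1)(\lambda-\lambda u')-(X-1)(\lambda-\lambda v')
\]
is a nonzero algebraic integer whose conjugates are all $O(T^3)$. Its norm is a
nonzero rational integer, so \eqref{eq:xi} gives
\[
	1\ll T^2|\xi|\cdot T^{3(D-1)}
	\ll T^{3D}(T^{-M}+b^{-\delta m_2})
	=T^{-1}(1+T^Mb^{-\delta m_2}).
\]
As $T\geq b$ is large, this forces $b^{\delta m_2}\leq T^M\leq X^{M^3}$. Thus
$\delta m_2\leq M^3(m_1-m_2)$, and the lemma follows.
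\end{proof}

\begin{lemma}\label{lem:exponent}
We have $m_1\ll1$.
\end{lemma}

\begin{proof}
Dividing \eqref{eq:upper} by $X$ and using $X\leq b^{m_1}$, we find
\begin{equation}\label{eq:top}
	a\alpha^{n_1}b^{-m_1}=\rho\alpha^d/X=1+O(X^{-\delta}).
\end{equation}
So $\Lambda=\log a+n_1\log\alpha-m_1\log b$ satisfies $|\Lambda|\ll X^{-\delta}$.
If $\Lambda$ were zero, applying $\sigma$ would give
$b^{m_1}=\sigma(a)\beta^{n_1}=O(b^{(1-\delta)m_1})$, which is false for large $b$.

Now apply Proposition~\ref{prop:matveev} with
$(\eta_1,\eta_2,\eta_3)=(a,\alpha,b)$. By \eqref{eq:size} we have
$n_1\ll m_1\log b$, so $E\ll m_1$. Since $m_1\geq3$, we obtain
\[
	(m_1-m_2)\log b=\log X\ll\log b\,\log m_1 .
\]
Together with Lemma~\ref{lem:gap} this gives $m_1\ll\log m_1$, and hence
$m_1\ll1$.
\end{proof}

It remains to bound $b$. Put
\[
	r=m_2/m_1,\qquad x=r-1,\qquad y=rn_1-n_2,\qquad w=a^x\alpha^y,
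\]
so that $0<r<1$ and $-1<x<0$. By \eqref{eq:top} we have
$\rho w=(a\alpha^{n_1}b^{-m_1})^r=1+O(b^{-\delta})$, and by \eqref{eq:lower} also
$\rho(1-v)=1+O(b^{-\delta})$. Since $\rho\asymp1$, it follows that $w\asymp1$ and
\begin{equation}\label{eq:close}
	|w-(1-\alpha^{-z})|\ll b^{-\delta}.
\end{equation}
In particular $|y|\ll1$. The denominators of $x$ and $y$ divide $m_1$, so by
Lemma~\ref{lem:exponent} the pair $(x,y)$ belongs to a finite, effectively
computable subset of $\QQ^2$ on which $-1<x<0$.

For no pair in this subset does $a^x\alpha^y$ lie in the closed set
\[
	S=\{1\}\cup\{1-\alpha^{-j}:j\geq1\}.
\]
Indeed, $a^x\alpha^y=1$ contradicts (H1), and $a^x\alpha^y=1-\alpha^{-j}$ means
$\alpha^j-1=a^x\alpha^{y+j}$, which contradicts (H2). So each of these finitely
many algebraic numbers has positive distance from $S$. The distance can be bounded
below effectively, because only the finitely many $j$ with
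$\alpha^{-j}>\frac12|a^x\alpha^y-1|$ need to be examined individually. The left
side of \eqref{eq:close} is therefore $\gg1$. This gives $b\ll1$, a contradiction,
and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}\label{rem:crude}
The saving over \cite{HTVZ} does not depend on the refined parameter $E$. With the
cruder version of Proposition~\ref{prop:matveev}, the proof of
Lemma~\ref{lem:exponent} gives $m_1\ll\log(m_1\log b)$, that is,
$m_1\ll\log\log b$. The numbers $w^{m_1}$ and $(w/(1-v))^{m_1}$ lie in
$\QQ(a,\alpha)$, have heights $O(m_1)$ and $O(m_1z)$, and differ from $1$ by (H1)
and (H2). By \eqref{eq:close} their logarithms are
$O(m_1(\alpha^{-z}+b^{-\delta}))$ and $O(m_1b^{-\delta})$. Liouville's inequality
$\log|\eta-1|\geq-[\QQ(\eta):\QQ]\,(h(\eta)+\log2)$ for $\eta\neq1$ then gives
$\min(z,\log b)\ll m_1$ and $\log b\ll m_1z$. Hence
$\log b\ll m_1^2\ll(\log\log b)^2$, and again $b\ll1$.
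\end{remark}

\end{document}
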